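# Tensor products and braiding of 2-Verma modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We categorify arbitrary tensor products of parabolic Verma modules for symmetrizable quantum Kac–Moody algebras. Each factor has its own parabolic subalgebra and its own highest weight, which need not be generic. We lift the $R$-matrices to derived equivalences that satisfy the braid relations and commute with the categorical action. The main tool is a description of the dg-enhanced KLR algebra of Naisse and Vaz as a derived quotient.

## 1. Introduction

KLR algebras [KL1, KL2, R] give a uniform way of categorifying the integrable representations of a quantum Kac–Moody algebra $U_q(\mathfrak g)$. Their cyclotomic quotients categorify the irreducible highest weight modules [KK, W]. Webster [W] also categorified tensor products of these modules together with the braiding, and built link homologies from them.

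Naisse and Vaz [NV] went beyond the integrable case. They enlarged the KLR algebra by odd generators, the floating dots, and equipped the resulting algebra $R_{\mathfrak b}$ with differentials $d_N$. Their main theorem [NV, Theorem 6.14] says that $(R_{\mathfrak b},d_N)$ categorifies a parabolic Verma module whose highest weight is formal outside the Levi factor.

Tensor products involving Verma modules have since been treated for $\mathfrak{sl}_2$. Lacabanne, Naisse and Vaz [LNV] categorified the product of one Verma module with integrable modules, and the double braiding of that Verma module with the two-dimensional module. They also indicated a definition of their algebras for general $\mathfrak g$, and expected their categorification theorem to extend. Dupont and Naisse [DN] categorified all tensor products of Verma modules and integrable modules for $\mathfrak{sl}_2$, and announced a braid group action. Guicardi [G, Theorem 1.1] recently constructed invertible braiding functors on their categories for the generators $\sigma_k$ with $k>1$. These are the crossings that avoid the leftmost strand, to which the odd generators are attached.

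In this paper we treat all symmetrizable $\mathfrak g$, all parabolic Verma modules and all crossings.

**Main Theorem.** *Let $M_{c_1},\dots,M_{c_r}$ be parabolic Verma modules as in §2.1, and put $o=c_1\cdots c_r$. Over any field, there is an explicit dg-algebra $\mathbf T^o$ with the following properties.*

1. *Its derived category carries functors $\mathsf E_i,\mathsf F_i,\mathsf K_i$ satisfying the categorical commutator and Serre relations (Corollary 5.2).*
2. *The Grothendieck group of its perfect complexes is an integral form of $M_{c_1}\otimes\cdots\otimes M_{c_r}$ (Theorem 6.1).*
3. *The $R$-matrix of any two adjacent factors lifts to a derived equivalence. These equivalences satisfy the braid relations and commute with $\mathsf E_i,\mathsf F_i,\mathsf K_i$ (Theorem 7.1).*
4. *For $r=1$ it is derived equivalent to $(R_{\mathfrak b},d_N)$. If all factors are integrable, it is quasi-isomorphic to Webster's algebra (Propositions 4.3 and 4.4).*

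The idea is to detach the odd generator from the leftmost colored strand. Webster sets to zero every idempotent whose leftmost strand is black. We keep these idempotents and adjoin a generator $\epsilon$ whose differential is their sum. A floating dot is then a black strand that crosses the colored strand, meets $\epsilon$, and comes back. No colored strand is distinguished any more, and $\mathbf T^o$ is a derived quotient, in the spirit of Drinfeld [D], of an ordinary algebra. Most questions can be settled over that algebra.

We borrow several ideas. Colored strands are treated as extra KLR labels, as in [W2]. We prove the basis theorem after deforming the degenerate relations, as in [DN]. Section 5 follows the pattern of [KK] and [NV]. The products in Lemma 6.3 are analogues of the standard modules of [W] and [DN]. The reduction of invertibility to the half twist is Webster's, and Lemma 7.6 is a version of a theorem of Lauda and Vazirani [LV].

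We use the ordinary Grothendieck group of perfect complexes, where [NV] uses an asymptotic one (see Remark 6.4). We do not extend the uniqueness results of [NV, §7] to tensor products.

### Outline of the paper

Section 2 fixes the representation theory. Section 3 defines the algebras and gives a basis indexed by signed permutations. Section 4 identifies them with derived quotients and compares them with the algebras of [NV] and [W]. Section 5 constructs the categorical action, Section 6 computes the Grothendieck group, and Section 7 treats the braiding.

## 2. Quantum groups and tensor products of Verma modules

### 2.1. Parabolic Verma modules

Fix a symmetrizable Cartan datum with simple roots $\alpha_i$, $i\in I$, and form $(-|-)$. Put $q_i=q^{(\alpha_i|\alpha_i)/2}$, $d_{ij}=-\alpha_i^\vee(\alpha_j)$ and $X^+=\bigoplus_i\mathbb N\alpha_i$. Let $\Gamma$ be a free abelian group of finite rank, written multiplicatively, with a basis containing $q$. Let $\mathbb F$ be the fraction field of $\mathbb Z[\Gamma]$.

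Let $U$ be the quantum group over $\mathbb F$ with generators $E_i,F_i,K_i^{\pm1}$ and the usual relations. In particular $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$. We use the coproduct
$$\Delta K_i=K_i\otimes K_i,\qquad \Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta F_i=1\otimes F_i+F_i\otimes K_i .$$

Let $C$ be a finite set of *colors*. For each $c\in C$ choose a subset $I_c\subset I$ and elements $\lambda_{c,i}\in\Gamma$ for $i\in I$. We require only that $\lambda_{c,i}=q_i^{n_{c,i}}$ with $n_{c,i}\in\mathbb N$ whenever $i\in I_c$. The *parabolic Verma module* $M_c$ is generated by a vector $v_c$ with relations
$$E_iv_c=0,\quad K_iv_c=\lambda_{c,i}v_c\quad(i\in I),\qquad F_i^{n_{c,i}+1}v_c=0\quad(i\in I_c).$$
The vectors in the last relation are singular in the Verma module, so
$$M_c\cong U^-\Big/\sum_{i\in I_c}U^-F_i^{n_{c,i}+1}.\tag{2.1}$$
For $I_c=\emptyset$ this is a Verma module, and for $I_c=I$ it is an irreducible integrable module [L]. For $i\notin I_c$, the element $\lambda_{c,i}$ may be a formal variable or any power of $q$, so $M_c$ may be reducible. Let $M_{c,\mathbb Z}$ be the $\mathbb Z[\Gamma]$-span of the vectors obtained from $v_c$ by applying products of divided powers $F_i^{(n)}$.

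### 2.2. Tensor products

An *order* is a sequence $o=c_1\cdots c_r$ of distinct colors. Put $M^o=M_{c_1}\otimes\cdots\otimes M_{c_r}$, and let $M^o_{\mathbb Z}$ be the tensor product of the $M_{c_k,\mathbb Z}$ over $\mathbb Z[\Gamma]$.

Elements of $I$ are called *black letters*. A *word* is a finite sequence in $I\sqcup C$ in which no color is repeated. Its *content* is its multiset of letters, its *order* is its subsequence of colors, and its *weight* is the sum of the $\alpha_i$ over its black letters. A word is *violating* if its first letter is black. Put
$$\langle i,j\rangle=q^{-(\alpha_i|\alpha_j)},\qquad\langle i,c\rangle=\langle c,i\rangle=\lambda_{c,i},\qquad\langle c,c'\rangle=1,$$
and extend this pairing to words, multiplicatively in each variable.

For a word $\mathbf i$ of order $o$, define $v_{\mathbf i}\in M^o$ by $v_\emptyset=1$, $v_{\mathbf ii}=F_iv_{\mathbf i}$ and $v_{\mathbf ic}=v_{\mathbf i}\otimes v_c$. The identity
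$$v\otimes F_iv'=F_i(v\otimes v')-F_iv\otimes K_iv'$$
shows that $M^o\otimes v_c$ generates $M^{oc}$ over $U^-$. Hence the $v_{\mathbf i}$ span $M^o$. We have $K_iv_{\mathbf i}=\langle i,\mathbf i\rangle v_{\mathbf i}$, and induction on the length of $\mathbf i$ gives
$$(1-q_i^2)E_iv_{\mathbf i}=\sum_{\mathbf i=\mathbf j\,i\,\mathbf k}q_i\bigl(\langle i,\mathbf j\rangle^{-1}-\langle i,\mathbf j\rangle\bigr)v_{\mathbf{jk}}.\tag{2.2}$$

### 2.3. The $R$-matrix

The $R$-matrix $\check R:M_c\otimes M_{c'}\to M_{c'}\otimes M_c$ is the quasi-$R$-matrix $\Theta\in\prod_\nu U^-_\nu\otimes U^+_\nu$ followed by the twisted flip $v_{\mathbf i}\otimes v_{\mathbf i'}\mapsto\langle\mathbf i,\mathbf i'\rangle\,v_{\mathbf i'}\otimes v_{\mathbf i}$. It is $U$-linear [L, Theorem 4.1.2 and §32.1]. Since $\Theta$ fixes $M_c\otimes v_{c'}$, every black word $\mathbf j$ satisfies
$$\check R(v_{c\mathbf j}\otimes v_{c'})=\langle c',\mathbf j\rangle\,v_{c'}\otimes v_{c\mathbf j}.\tag{2.3}$$

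## 3. The extended KLRW algebras

Fix a field $\Bbbk$. All algebras and modules are $\Gamma$-graded, and $gX$ denotes $X$ with its degrees multiplied by $g\in\Gamma$. Differentials lower the homological degree by one, and $[1]$ raises it by one. Subcategories are understood to be closed under grading shifts. We write $\mathcal D(-)$ for the derived category and $\operatorname{Perf}(-)$ for its subcategory of perfect complexes.

Choose KLR polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ as in [NV, §3]. Thus $Q_{ii}=0$, and for $i\ne j$ the polynomial $Q_{ij}$ is homogeneous with nonzero coefficient at $u^{d_{ij}}$, where $u$ and $v$ have degrees $q_i^2$ and $q_j^2$. The scalars $r_i$ of [NV] are normalized to $1$ by rescaling crossings. We write $R(\nu)$ for the KLR algebra. Extend $Q$ to colors by
$$Q_{ic}(u,v)=Q_{ci}(v,u)=\begin{cases}u^{n_{c,i}}&i\in I_c,\\0&i\notin I_c,\end{cases}\qquad Q_{cc'}=1\quad(c\neq c').$$

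### 3.1. Definition

**Definition 3.1.** Let $\beta$ be the content of a word of length $m$. The algebra $\mathbf A(\beta)$ has the following generators:

- orthogonal idempotents $1_{\mathbf i}$ with sum $1$, indexed by the words $\mathbf i=i_1\cdots i_m$ of content $\beta$;
- dots $x_1,\dots,x_m$ and crossings $\tau_1,\dots,\tau_{m-1}$;
- an element $\epsilon$.

The dots commute with each other and with the idempotents, and $x_a1_{\mathbf i}=0$ if $i_a\in C$. We have $\tau_a1_{\mathbf i}=1_{s_a\mathbf i}\tau_a$. The crossing $\tau_a$ commutes with $x_b$ for $b\ne a,a+1$ and with $\tau_b$ for $|a-b|>1$. Moreover,
$$\begin{aligned}
(x_a\tau_a-\tau_ax_{a+1})1_{\mathbf i}&=(\tau_ax_a-x_{a+1}\tau_a)1_{\mathbf i}=\delta_{i_a,i_{a+1}}1_{\mathbf i},\\
\tau_a^21_{\mathbf i}&=Q_{i_ai_{a+1}}(x_a,x_{a+1})1_{\mathbf i},\\
(\tau_a\tau_{a+1}\tau_a-\tau_{a+1}\tau_a\tau_{a+1})1_{\mathbf i}&=\delta_{i_a,i_{a+2}}\frac{Q_{i_ai_{a+1}}(x_a,x_{a+1})-Q_{i_ai_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}1_{\mathbf i}.
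\end{aligned}\tag{3.1}$$
Let $e$ be the sum of the $1_{\mathbf i}$ with $\mathbf i$ violating. The element $\epsilon$ commutes with the idempotents, the dots, and the $\tau_a$ with $a\ge2$. It satisfies
$$\epsilon=\epsilon e,\qquad\epsilon^2=0,\qquad\epsilon\tau_1\epsilon\tau_1+\tau_1\epsilon\tau_1\epsilon=0.\tag{3.2}$$

A dot on a strand labeled $i$ has $\Gamma$-degree $q_i^2$, the crossing $\tau_a1_{\mathbf i}$ has $\Gamma$-degree $\langle i_a,i_{a+1}\rangle$, and $\epsilon$ has trivial $\Gamma$-degree. The element $\epsilon$ has homological degree $1$ and the other generators have homological degree $0$. The differential is given by
$$d\epsilon=e.$$

This differential is well defined. Applied to the last relation of (3.2), it gives $[e,\tau_1\epsilon\tau_1]-[\epsilon,\tau_1e\tau_1]$. This vanishes because $\tau_1\epsilon\tau_1$ commutes with the idempotents and each $\tau_1e\tau_11_{\mathbf i}$ is a polynomial in the dots. The other relations are preserved because $e$ commutes with $\epsilon$, the idempotents, the dots and $\tau_2,\dots,\tau_{m-1}$.

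Put $\mathbf A=\bigoplus_\beta\mathbf A(\beta)$, and let $A$ be its part of homological degree $0$. It is presented by the generators and relations not involving $\epsilon$. Let $1_o$ be the sum, in each $\mathbf A(\beta)$, of the $1_{\mathbf i}$ of order $o$. We define
$$\mathbf T^o=1_o\mathbf A1_o=\bigoplus_{\nu\in X^+}\mathbf T^o(\nu),\qquad T^o=1_oA1_o,\qquad \mathbf P_{\mathbf i}=\mathbf A1_{\mathbf i},\qquad P_{\mathbf i}=A1_{\mathbf i},$$
where $\nu$ denotes the weight.

Let $Z(\nu)$ be the ring of polynomials in the black dots that are symmetric in the dots of each label. It is a polynomial ring in $|\nu|$ variables, where $|\nu|$ is the height of $\nu$. It is central by (3.1).

### 3.2. The basis theorem

Let $W_m\supset S_m$ be the group of signed permutations, with Coxeter generators $s_0,\dots,s_{m-1}$. Put $\tau_0=\epsilon$. We view a monomial in the generators as a *diagram*, read from bottom to top, with the rightmost factor at the bottom. Its factors $\tau_0,\dots,\tau_{m-1}$ spell an expression in $W_m$, and their number is its *length*. Let $\mathbf A^{\le\ell}$ be the span of the diagrams of length at most $\ell$.

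**Lemma 3.2.** *The following hold for diagrams of length $\ell$.*

(a) *Moving a dot along its strand changes a diagram by an element of $\mathbf A^{\le\ell-1}$.*

(b) *A diagram whose expression is not reduced lies in $\mathbf A^{\le\ell-1}$.*

(c) *Two dotless diagrams with the same bottom word, given by reduced expressions of the same element, agree up to sign modulo $\mathbf A^{\le\ell-3}$. The sign is that of the permutation relating the two orders in which the strands meet $\epsilon$.*

*Proof.* Part (a) follows from (3.1). A braid move of length three holds modulo $\mathbf A^{\le\ell-3}$. The move of length four changes the sign and exchanges the order in which two strands meet $\epsilon$. No other move affects that order. In a reduced expression, each strand meets $\epsilon$ at most once.

By the theorems of Matsumoto and Tits, braid moves connect any two reduced expressions of an element, and turn a non-reduced expression into one containing a square. This gives (b) and (c). ∎

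Call $w\in W_m$ *admissible* for $\mathbf i$ if $w(a)>0$ whenever $i_a\in C$.

**Theorem 3.3.** *For each admissible $w$, choose a reduced expression, giving a diagram $\tau_w1_{\mathbf i}$, and choose a point on each of its black strands. The diagrams obtained by placing any numbers of dots at these points form a basis of $\mathbf A1_{\mathbf i}$. Those with $\ell(w)\le\ell$ form a basis of $\mathbf A^{\le\ell}1_{\mathbf i}$.*

*Proof.* Let $\mathbf A_z$ be the ungraded $\Bbbk[z]$-algebra defined like $\mathbf A(\beta)$, but with $Q_{ic}=Q_{ci}=z$ for $i\notin I_c$. Since $\mathbf A(\beta)=\mathbf A_z/(z)$, it suffices to prove the theorem for $\mathbf A_z$ over $\Bbbk[z]$.

Lemma 3.2 holds in $\mathbf A_z$. If $w$ is not admissible, then $\tau_w1_{\mathbf i}$ has an $\epsilon$ on a colored strand and vanishes. Hence the proposed elements span, and different choices are related by invertible triangular matrices. It remains to prove independence with all dots at the bottom.

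Let $b$ be the number of black letters. Let $\mathbb K_{\mathbf i}$ be the field of rational functions in $z$ and the $x_a$, and let $\Lambda_{\mathbf i}$ be the exterior algebra on variables $\xi_a$. In both cases $a$ runs over the black positions of $\mathbf i$, and we put $x_a=\xi_a=0$ at colored positions. The group $S_m$ acts on $\bigoplus_{\mathbf i}(\mathbb K_{\mathbf i}\otimes\Lambda_{\mathbf i})1_{\mathbf i}$ by permuting words and variables (compare [AEHL] for $\mathfrak{sl}_2$). Let $\mathcal S$ be the skew group algebra.

Order the letters totally, and send $\epsilon\mapsto\xi_1$, $x_a\mapsto x_a$ and
$$\tau_a1_{\mathbf i}\mapsto\begin{cases}(x_a-x_{a+1})^{-1}(1-s_a)1_{\mathbf i}&i_a=i_{a+1},\\ s_a1_{\mathbf i}&i_a<i_{a+1},\\ s_aQ_{i_ai_{a+1}}(x_a,x_{a+1})1_{\mathbf i}&i_a>i_{a+1}.\end{cases}$$
These are the usual formulas satisfying the KLR relations [R, §3.2]. Of the relations involving $\epsilon$, only the last one in (3.2) needs checking.

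If $i_1\ne i_2$, then $\tau_1\epsilon\tau_11_{\mathbf i}$ maps to $Q_{i_1i_2}(x_1,x_2)\xi_21_{\mathbf i}$, which anticommutes with $\xi_1$. If $i_1=i_2$, let $\partial$ be the image of $\tau_1$ and put $\eta=(\xi_1-\xi_2)/(x_1-x_2)$. Then $\partial\xi_1=\eta+\xi_2\partial$ and $\partial^2=\eta^2=0$. Hence $\partial\xi_1\partial=\eta\partial$, and
$$\xi_1\partial\xi_1\partial+\partial\xi_1\partial\xi_1=\xi_1\eta\partial+\eta\xi_2\partial=(\xi_1-\xi_2)\eta\partial=0.$$
We thus have a homomorphism $\mathbf A_z\to\mathcal S$.

The fraction field $Z'$ of $Z(\nu)[z]$ is central in $\mathcal S$, so the $Z'$-span of the image is a subalgebra. It contains each $\mathbb K_{\mathbf i}1_{\mathbf i}$, because the polynomial ring is finite over $Z(\nu)[z]$. It then contains the $s_a$, because $Q$ is now nonzero on distinct letters. It also contains $\xi_1$, so it is all of $\mathcal S$.

Therefore the images of the $2^bm!$ elements $\tau_w1_{\mathbf i}$ span the right $\mathbb K_{\mathbf i}$-vector space $\mathcal S1_{\mathbf i}$. This space has dimension $2^bm!$, so they are independent. ∎

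The proof also shows that $\mathbf A_z\to\mathcal S$ is injective.

### 3.3. The induction product

Let $\beta_1,\dots,\beta_p$ be contents with disjoint sets of colors. Juxtaposition of diagrams maps $D=A(\beta_1)\otimes\cdots\otimes A(\beta_p)$ to $A$. Let $f$ be the image of $1$. By Theorem 3.3, $Af$ is a free right $D$-module with basis $\tau_uf$, where $u$ runs over the shuffles of the $p$ blocks. The product
$$X_1\circ\cdots\circ X_p=Af\otimes_D(X_1\boxtimes\cdots\boxtimes X_p)$$
is therefore exact. It is associative and satisfies $P_{\mathbf i}\circ P_{\mathbf j}=P_{\mathbf{ij}}$. As complexes of vector spaces,
$$1_{\mathbf k}(X_1\circ\cdots\circ X_p)=\bigoplus\ \tau_u\otimes1_{\mathbf i_1}X_1\otimes\cdots\otimes1_{\mathbf i_p}X_p,\tag{3.3}$$
where the sum runs over all ways of writing $\mathbf k$ as a shuffle $u$ of words $\mathbf i_1,\dots,\mathbf i_p$ of the given contents.

## 4. Dg-enhancement as a derived quotient

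**Theorem 4.1.** *The restriction functor $\mathcal D(\mathbf T^o)\to\mathcal D(T^o)$ is fully faithful. Its essential image consists of the complexes $X$ such that $eX$ is acyclic. Its left adjoint $\mathsf L=\mathbf T^o\otimes_{T^o}-$ identifies $\mathcal D(\mathbf T^o)$ with the quotient of $\mathcal D(T^o)$ by the localizing subcategory generated by the $T^o1_{\mathbf k}$ with $\mathbf k$ violating. The same statements hold for $A\subset\mathbf A$.*

### 4.1. Proof of Theorem 4.1

For a set $J=\{a_1<\dots<a_h\}$ of black positions of $\mathbf i$, put
$$\gamma_a=\epsilon\tau_1\cdots\tau_{a-1},\qquad\gamma_J=\gamma_{a_h}\cdots\gamma_{a_1}1_{\mathbf i}.$$
The top word $\mathbf i^J$ of $\gamma_J$ is $i_{a_h}\cdots i_{a_1}$ followed by the remaining letters of $\mathbf i$. It has the same order as $\mathbf i$, and it is violating if $J\ne\emptyset$.

**Lemma 4.2.** *We have $\mathbf P_{\mathbf i}=\bigoplus_JA\gamma_J$, with $A\gamma_J\cong\deg(\gamma_J)P_{\mathbf i^J}$ in homological degree $|J|$. The mirror statement holds for the right module $1_{\mathbf i}\mathbf A$.*

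*Proof.* The $\gamma_J$ are given by reduced expressions of the admissible minimal representatives of the cosets in $S_m\backslash W_m$. Apply Theorem 3.3. The defining relations are invariant under reversing products, which gives the mirror statement. ∎

In particular, $\mathbf T^o(\nu)$ is a bounded complex of finitely generated projective $T^o(\nu)$-modules on either side, so $\mathsf L$ need not be derived. The lemma and Theorem 3.3 also show that $\mathbf T^o$ is spanned by diagrams in which no two colored strands cross.

*Proof of Theorem 4.1.* If $Y$ is a dg $\mathbf T^o$-module, then $\epsilon$ is a contracting homotopy of $eY$.

Conversely, let $X$ be a complex of $T^o$-modules with $eX$ acyclic. By Lemma 4.2, the unit $X\to\mathsf LX$ is injective. In each weight, its cokernel has a finite filtration by shifts of the complexes $1_{\mathbf i^J}X$ with $J\ne\emptyset$. So the unit is a quasi-isomorphism. Restriction detects quasi-isomorphisms, so the triangle identity shows that the counit is always one. This proves the first two claims.

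It follows that $\mathsf L$ is the quotient functor by its kernel. The kernel contains $T^o1_{\mathbf k}$ for violating $\mathbf k$, since $1_{\mathbf k}=d(\epsilon1_{\mathbf k})$. If $\mathsf LX=0$, then $X[1]\cong(\mathbf T^o/T^o)\otimes^{\mathrm L}_{T^o}X$. By Lemma 4.2, this lies in the localizing subcategory generated by those projectives. The proof for $A\subset\mathbf A$ is identical. ∎

Let $\mathcal P^o\subset\mathcal D(A)$ be the thick subcategory generated by the $P_{\mathbf i}$ of order $o$. The functor $X\mapsto1_oX$ is an equivalence $\mathcal P^o\simeq\operatorname{Perf}(T^o)$. Put
$$\mathcal M^o=\operatorname{Perf}(\mathbf T^o).$$
By Theorem 4.1 and Lemma 4.2, we may identify $\mathcal M^o$ with the thick subcategory of $\mathcal P^o$ generated by the $\mathbf P_{\mathbf i}$. It consists of the $X\in\mathcal P^o$ with $eX$ acyclic, and $\mathsf L:\mathcal P^o\to\mathcal M^o$ is left inverse to the inclusion.

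### 4.2. Comparison with known algebras

By [NV, Corollary 3.17], $R_{\mathfrak b}(\nu)$ is obtained from $R(\nu)$ by adjoining the tight floating dot $\omega$. This element commutes with the idempotents, the dots and the $\tau_a$ with $a\ge2$, and it satisfies
$$\omega^2=0,\qquad\omega\tau_1\omega\tau_1+\tau_1\omega\tau_1\omega=0.$$
Take $I_f=I_c$ and $n_j=n_{c,j}$ in [NV]. Then $d_N(\omega1_{\mathbf j})$ equals $(-x_1)^{n_{j_1}}1_{\mathbf j}$ if $j_1\in I_c$, and is zero otherwise. We give $\omega1_{\mathbf j}$ the degree $\lambda_{c,j_1}^2$.

**Proposition 4.3.** *There is an isomorphism of dg-algebras*
$$(R_{\mathfrak b}(\nu),d_N)\cong(1-e)\mathbf T^c(\nu)(1-e).$$
*Multiplication by $1-e$ is an equivalence $\mathcal D(\mathbf T^c(\nu))\simeq\mathcal D(R_{\mathfrak b}(\nu),d_N)$.*

*Proof.* Send $1_{\mathbf j}\mapsto1_{c\mathbf j}$, $x_a\mapsto x_{a+1}$, $\tau_a\mapsto\tau_{a+1}$ and
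$$\omega1_{\mathbf j}\mapsto\pm\tau_1\epsilon\tau_11_{c\mathbf j}.$$
The sign is $(-1)^{n_{j_1}}$ if $j_1\in I_c$, and $+$ otherwise. This is compatible with the differentials by (3.1).

We may check the relations in $\mathbf A_z\subset\mathcal S$. There $\omega$ becomes $\xi'_2$, where $\xi'_a=\pm Q_{i_ac}(x_a,0)\xi_a$. The $\xi'_a$ are odd and are permuted by the symmetric group, so the computation in the proof of Theorem 3.3 applies to them.

Put $m=|\nu|$. As in Lemmas 3.2 and 4.2, $R_{\mathfrak b}(\nu)$ is spanned by dotted diagrams of reduced expressions of the $w\in W_m$. We choose these to contain $s_0$ exactly $h$ times, where $h=\#\{a:w(a)<0\}$. The image of such a diagram has length $\ell(w)+2h$ and represents the corresponding element $\tilde w\in W_{m+1}$ fixing $1$. The length formula
$$\ell(w)=\#\{a<b:w(a)>w(b)\}+\sum_{w(a)<0}|w(a)|$$
gives $\ell(\tilde w)=\ell(w)+2h$. By Theorem 3.3, the spanning set is therefore mapped bijectively onto a basis.

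Finally, $\mathbf T^c(\nu)e$ is contractible, so $\mathbf T^c(\nu)(1-e)$ is a compact generator. This gives the equivalence. ∎

By Lemma 4.2, $H_0(\mathbf T^o)=T^o/T^oeT^o$. If $I_c=I$ for all $c$, this is Webster's tensor product algebra, which is finite-dimensional in each weight [W].

**Proposition 4.4.** *If $I_c=I$ for all colors of $o$, then $\mathbf T^o\to H_0(\mathbf T^o)$ is a quasi-isomorphism.*

*Proof.* By Theorem 3.3, $\mathbf T^o(\nu)$ is a complex of finitely generated free $Z(\nu)$-modules in degrees $0,\dots,|\nu|$. The ring $Z(\nu)$ acts on its homology through $H_0$, so the homology has finite length. By the acyclicity lemma [PS, Lemme 1.8], such a complex over a regular local ring of dimension $|\nu|$ is exact in positive degrees. Apply this at the graded maximal ideal. ∎

## 5. Categorical action

Fix a nonempty order $o$ and write $\mathbf T=\mathbf T^o$. Put $\kappa_i(\nu)=\langle i,\mathbf i\rangle$ for any word $\mathbf i$ of order $o$ and weight $\nu$. Let $1_{*i}$ be the sum of the idempotents whose word ends with $i$.

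Adding a strand on the right gives a map of dg-algebras $\mathbf T(\nu)\to1_{*i}\mathbf T(\nu+\alpha_i)1_{*i}$. For $X\in\mathcal D(\mathbf T(\nu))$ and $Y\in\mathcal D(\mathbf T(\nu+\alpha_i))$, put
$$\mathsf F_iX=\mathbf T(\nu+\alpha_i)1_{*i}\otimes^{\mathrm L}_{\mathbf T(\nu)}X,\qquad\mathsf E_iY=q_i\kappa_i(\nu)^{-1}1_{*i}Y,\qquad\mathsf K_iX=\kappa_i(\nu)X.$$
For one color, these correspond under Proposition 4.3 to the functors of [NV], because multiplication by $1-e$ commutes with restriction. Write $\mathbf T(\nu)[x]=\bigoplus_{\ell\ge0}q_i^{2\ell}\mathbf T(\nu)$.

**Theorem 5.1.** *Put $\nu'=\nu+\alpha_i-\alpha_j$, and let $m$ be the number of strands in $\mathbf T(\nu)$. The map of dg-bimodules*
$$u_{ij}:q^{-(\alpha_i|\alpha_j)}\,\mathbf T(\nu')1_{*i}\otimes_{\mathbf T(\nu-\alpha_j)}1_{*j}\mathbf T(\nu)\longrightarrow1_{*j}\mathbf T(\nu+\alpha_i)1_{*i},\qquad y\otimes y'\mapsto y\tau_my',$$
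*is injective. It is an isomorphism if $i\ne j$. For $i=j$ there is a short exact sequence of dg-bimodules*
$$0\to\mathbf T(\nu)[x]\to\operatorname{coker}u_{ii}\to\kappa_i(\nu)^2\,\mathbf T(\nu)[x][1]\to0.$$

Put $\mathsf Q_i=\bigoplus_{\ell\ge0}q_i^{1+2\ell}\operatorname{Id}$. We obtain the commutator and Serre relations in the form of [NV, Definition 7.2].

**Corollary 5.2.** *There are morphisms $h_i$ and isomorphisms*
$$\operatorname{Cone}(\mathsf F_i\mathsf E_j\to\mathsf E_j\mathsf F_i)\cong\delta_{ij}\operatorname{Cone}\bigl(\mathsf Q_i\mathsf K_i\xrightarrow{h_i}\mathsf Q_i\mathsf K_i^{-1}\bigr)$$
*in the derived category of bimodules. For $i\ne j$ and $n=d_{ij}+1$, we have*
$$\bigoplus_{a\text{ even}}\begin{bmatrix}n\\a\end{bmatrix}_{q_i}\mathsf F_i^a\mathsf F_j\mathsf F_i^{n-a}\cong\bigoplus_{a\text{ odd}}\begin{bmatrix}n\\a\end{bmatrix}_{q_i}\mathsf F_i^a\mathsf F_j\mathsf F_i^{n-a},$$
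*and likewise for the $\mathsf E_i$.*

### 5.1. Proofs

Let $\mathbf i$ have length $m+1$. For each factorization $\mathbf i=\mathbf j\,i\,\mathbf k$ with the displayed letter $i$ in position $a$, put
$$\zeta_a=\tau_m\cdots\tau_a1_{\mathbf i},\qquad\zeta'_a=\tau_m\cdots\tau_1\epsilon\tau_1\cdots\tau_{a-1}1_{\mathbf i}.$$
Their $\Gamma$-degrees are $\langle i,\mathbf k\rangle$ and $\langle i,\mathbf j\rangle^2\langle i,\mathbf k\rangle$.

**Lemma 5.3.** *Forgetting the differential, $1_{*i}\mathbf A1_{\mathbf i}$ is a direct sum of shifted copies of the left modules $\mathbf A1_{\mathbf{jk}}$, generated by the elements $x_{m+1}^\ell\zeta_a$ and $x_{m+1}^\ell\zeta'_a$ with $\ell\ge0$. The $\ell$ dots may be placed at any other fixed point of their strand. The mirror statement also holds.*

*Proof.* The $\zeta_a$ and $\zeta'_a$ are given by reduced expressions of minimal representatives of the cosets in $W_m\backslash W_{m+1}$. Apply Theorem 3.3. ∎

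The generators have homological degree $0$ or $1$, and $\mathbf T$ lives in non-negative degrees. Filtering by the degree of the generators shows that $1_{*i}\mathbf T(\nu+\alpha_i)$ and $\mathbf T(\nu+\alpha_i)1_{*i}$ are cofibrant over $\mathbf T(\nu)$. Tensor products with them need not be derived.

*Proof of Theorem 5.1.* The map is well defined because $\tau_m$ commutes with $\mathbf T(\nu-\alpha_j)$. Let $Y$ be its target. Apply Lemma 5.3 to $1_{*j}\mathbf T(\nu)$, and also to $Y$, placing the dots just below the top crossing when $a\le m$. We see that $u_{ij}$ is an isomorphism onto the sum of the summands of $Y$ with $a\le m$.

Summands with $a=m+1$ occur only if $i=j$, which we now assume. Put $\theta=\tau_m\cdots\tau_1\epsilon\tau_1\cdots\tau_m$. Then
$$Y=Y'\oplus\mathbf T(\nu)[x_{m+1}]\theta,\qquad Y'=\operatorname{im}u_{ii}\oplus\mathbf T(\nu)[x_{m+1}].$$
Both summands of $Y'$ are dg sub-bimodules, so it remains to identify $Y/Y'$.

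Since $\theta$ has length $2m+1$, Theorem 3.3 gives $Y\cap\mathbf A^{\le2m}\subset Y'$. By (3.1), $Y'$ is stable under left multiplication by $x_{m+1}$. The element of $W_{m+1}$ underlying $\theta$ centralizes $W_m$. Hence Lemma 3.2(a) and (c) give
$$\theta y\equiv(-1)^{\deg_hy}\,y\theta\pmod{Y'}$$
whenever $y\in\mathbf T(\nu)$ is an idempotent, a dot, a crossing or $\epsilon$. Here $\deg_h$ is the homological degree.

Thus the generators $x_{m+1}^\ell\theta$ of $Y/Y'$ supercommute with $\mathbf T(\nu)$. They are cycles, because $Y/Y'$ vanishes in homological degree $0$. Their $\Gamma$-degrees are $q_i^{2\ell}\kappa_i(\nu)^2$, as required. ∎

*Proof of Corollary 5.2.* Shift Theorem 5.1 by $q_j\kappa_j(\nu')^{-1}$, and let $h_i$ be the connecting morphism of the short exact sequence. This gives the first claim.

A composite of the $\mathsf F_i$ of total weight $\mu$ is obtained by tensoring a fixed bimodule over $R(\mu)$ with a projective module $R(\mu)1_{\mathbf j}$. The Serre isomorphisms hold between these projectives ([KL2, Proposition 6], [R]), so they hold between the functors. The mirror argument applies to the $\mathsf E_i$, whose total grading shift depends only on $\nu$ and $\mu$. ∎

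## 6. The categorification theorem

The functor $\mathsf E_i$ need not preserve perfect complexes. The dot on the removed strand is a natural transformation $q_i^2\mathsf E_i\to\mathsf E_i$, and we let $\overline{\mathsf E}_i$ be its cone.

**Theorem 6.1.** *Let $o$ be nonempty. The functors $\mathsf F_i,\mathsf K_i,\overline{\mathsf E}_i$ preserve $\mathcal M^o$. There is an isomorphism of $\mathbb Z[\Gamma]$-modules*
$$\Phi:M^o_{\mathbb Z}\xrightarrow{\ \sim\ }K_0(\mathcal M^o),\qquad v_{\mathbf i}\mapsto[\mathbf P_{\mathbf i}],$$
*under which $F_i$, $K_i$ and $(1-q_i^2)E_i$ correspond to $[\mathsf F_i]$, $[\mathsf K_i]$ and $[\overline{\mathsf E}_i]$. In particular, $\mathbb F\otimes K_0(\mathcal M^o)\cong M^o$ as $U$-modules.*

### 6.1. Proof of Theorem 6.1

We use three known facts.

**(F1)** If a dg-algebra lives in non-negative homological degrees, then $K_0$ of its perfect complexes is the split Grothendieck group of finitely generated projective modules over its $H_0$ [B, Theorems 4.3.2 and 5.3.1].

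**(F2)** Let $\Lambda$ be dominant integral and let $R^\Lambda(\nu)$ be the cyclotomic KLR algebra. The split Grothendieck group of its graded projectives is the weight space $\Lambda-\nu$ of the $\mathbb Z[q^{\pm1}]$-form of $V(\Lambda)$ [KK, Theorem 6.2]. After normalizing by a power of $q$ depending on $\nu$, the class of $R^\Lambda(\nu)1_{j_1\cdots j_m}$ corresponds to $F_{j_m}\cdots F_{j_1}v_\Lambda$.

**(F3)** Graded simple modules over KLR algebras are absolutely simple. See [KL1, Corollary 3.19], whose argument does not depend on the choice of the $Q_{ij}$.

The algebras $T^o(\nu)$ and $H_0(\mathbf T^o(\nu))$ are finite over the positively graded central ring $Z(\nu)$. So they have finitely many graded simple modules up to shift, all finite-dimensional. Their split Grothendieck groups are $\mathbb Z[\Gamma]$-free on the projective covers of these modules.

**Lemma 6.2.** *There is an isomorphism $\Phi:M_{c,\mathbb Z}\to K_0(\mathcal M^c)$ with $\Phi(v_{c\mathbf j})=[\mathbf P_{c\mathbf j}]$.*

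*Proof.* By Proposition 4.3, $H=H_0(\mathbf T^c(\nu))$ is the quotient of $R(\nu)$ by the elements $x_1^{n_{c,j_1}}1_{\mathbf j}$ with $j_1\in I_c$. Its degrees are powers of $q$, so passing to $\Gamma$-graded modules extends scalars from $\mathbb Z[q^{\pm1}]$ to $\mathbb Z[\Gamma]$.

Choose $n\ge|\nu|$ so large that $x_1^n$ kills every graded simple $R(\nu)$-module. Take $\Lambda$ with $\alpha_i^\vee(\Lambda)=n_{c,i}$ for $i\in I_c$, and $\alpha_i^\vee(\Lambda)=n$ otherwise. The kernel of $H\to R^\Lambda(\nu)$ lies in the graded radical, so this map induces an isomorphism of split Grothendieck groups. By (2.1), the weight $\nu$ components of $M_c$ and $V(\Lambda)$ are the same quotient of $U^-_\nu$. Now apply (F1) and (F2). ∎

**Lemma 6.3.** *Let $o=o_1c$ with $o_1$ nonempty. The induction product gives an isomorphism*
$$K_0(\mathcal M^{o_1})\otimes_{\mathbb Z[\Gamma]}K_0(\mathcal M^c)\xrightarrow{\ \sim\ }K_0(\mathcal M^o).$$

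*Proof.* Fix $\nu$. For $0\le\mu\le\nu$, let $\mathcal C_\mu=\operatorname{Perf}(\mathbf T^{o_1}(\mu)\otimes\mathbf T^c(\nu-\mu))$. By (F1) and (F3), $K_0(\mathcal C_\mu)$ is the tensor product of the Grothendieck groups of the two factors.

Let $\Delta_\mu:\mathcal C_\mu\to\mathcal P^o$ be restriction to $T^{o_1}(\mu)\otimes T^c(\nu-\mu)$ followed by induction to $A$. The restriction is fully faithful by Theorem 4.1 and the Künneth formula. The right adjoint of the induction is multiplication by the idempotent $f_\mu=\sum1_{\mathbf k'\mathbf k''}$, where $\mathbf k'$ has order $o_1$ and weight $\mu$. The functor $\Delta_\mu$ sends the generators of $\mathcal C_\mu$ to the products $V=\mathbf P_{\mathbf i}\circ\mathbf P_{\mathbf j}$.

*Semiorthogonality.* A summand $1_{\mathbf i'}\mathbf P_{\mathbf i}\otimes1_{\mathbf j'}\mathbf P_{\mathbf j}$ of $1_{\mathbf k}V$ in (3.3) is acyclic unless $\mathbf i'$ begins with a color and $\mathbf j'$ begins with $c$. Hence $eV$ is acyclic, so $V\in\mathcal M^o$.

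Suppose that $\mathbf k=\mathbf k'\mathbf k''$ occurs in $f_{\mu'}$ and that the summand is not acyclic. The word $\mathbf k'$ does not contain $c$. It therefore contains no letter of $\mathbf j'$, and is an initial segment of $\mathbf i'$. Thus $\mu'\le\mu$, and if $\mu'=\mu$ the shuffle is trivial.

It follows that $f_{\mu'}V$ is acyclic unless $\mu'\le\mu$, and that the unit $1_{o_1}\mathbf P_{\mathbf i}\boxtimes\mathbf P_{\mathbf j}\to f_\mu V$ is a quasi-isomorphism. So each $\Delta_\mu$ is fully faithful, and there are no nonzero morphisms from the image of $\Delta_{\mu'}$ to that of $\Delta_\mu$ unless $\mu'\le\mu$.

*Generation.* Every word of order $o$ has the form $\mathbf ic\mathbf j$ with $\mathbf j$ black. By Lemma 4.2, the terms of the complex $\mathbf P_{\mathbf i}\circ\mathbf P_{c\mathbf j}$ are shifts of the $P_{\mathbf i^J(c\mathbf j)^{J'}}$. Apply $\mathsf L$, which preserves this complex up to isomorphism.

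- The term with $J=J'=\emptyset$ gives $\mathbf P_{\mathbf ic\mathbf j}$.
- The terms with $J\ne\emptyset$ give zero.
- The remaining terms give objects $\mathbf P_{\mathbf k}$ with fewer letters after $c$.

By induction on the length of $\mathbf j$, the images of the $\Delta_\mu$ generate the weight $\nu$ part of $\mathcal M^o$ as a thick subcategory. These images are idempotent complete, and the projection functors extend to direct summands. So they form a semiorthogonal decomposition, and $K_0$ is the direct sum of the $K_0(\mathcal C_\mu)$. ∎

*Proof of Theorem 6.1.* The map $K_0(\mathcal M^o)\to K_0(\mathcal P^o)$ is split injective, with left inverse $[\mathsf L]$. We write the induction product on the groups $K_0(\mathcal P^o)$ as juxtaposition. By Lemmas 6.2 and 6.3, the formula
$$\Phi(m_1\otimes\cdots\otimes m_r)=\Phi(m_1)\cdots\Phi(m_r)$$
defines an isomorphism $M^o_{\mathbb Z}\to K_0(\mathcal M^o)$.

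Let $K_i$ act on the weight $\nu$ part of $K_0(\mathcal P^o)$ by $\kappa_i(\nu)$, and put $\phi_i(y)=y[P_i]-[P_i]K_i(y)$. Sort the sets $J$ in Lemma 4.2 according to whether they contain the last position. This gives
$$[\mathbf P_{\mathbf ii}]=\phi_i[\mathbf P_{\mathbf i}],\qquad[\mathbf P_{\mathbf ic}]=[\mathbf P_{\mathbf i}][\mathbf P_c].\tag{6.1}$$
For one color, it follows that
$$\Phi(F_iy)=\Phi(y)[P_i]-[P_i]\Phi(K_iy),\tag{6.2}$$
since the $v_{\mathbf i}$ span over $\mathbb F$ and the Grothendieck groups are free. We also have $\phi_i(yy')=y\,\phi_i(y')+\phi_i(y)K_i(y')$, which matches $\Delta F_i$. So (6.2) holds for every order. Then (6.1) gives $\Phi(v_{\mathbf i})=[\mathbf P_{\mathbf i}]$ by induction.

We have $\mathsf F_i\mathbf P_{\mathbf i}=\mathbf P_{\mathbf ii}$, and the claim for $\mathsf K_i$ is clear. By Lemma 5.3, $x_{m+1}$ acts injectively on $1_{*i}\mathbf T1_{\mathbf i}$. Its cokernel is a finite extension of shifts of the $\mathbf T1_{\mathbf{jk}}$, with generators $\zeta_a$ and $\zeta'_a$. Hence $\overline{\mathsf E}_i\mathbf P_{\mathbf i}$ is perfect, with class
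$$\sum_{\mathbf i=\mathbf j\,i\,\mathbf k}q_i\langle i,\mathbf{jk}\rangle^{-1}\bigl(\langle i,\mathbf k\rangle-\langle i,\mathbf j\rangle^2\langle i,\mathbf k\rangle\bigr)[\mathbf P_{\mathbf{jk}}].$$
This agrees with (2.2). ∎

**Remark 6.4.** Whenever [NV, Theorem 6.4] applies, the asymptotic Grothendieck group is free on the same indecomposable projectives as ours. It is then obtained from $K_0(\mathcal M^o)$ by extension of scalars. The proof of [NV, Theorem 6.14] uses the irreducibility of a generic parabolic Verma module, which is not needed above.

## 7. Braiding

Let $o$ and $o'$ be orders on the same nonempty set of colors. Let $\operatorname{dist}(o',o)$ be the number of pairs of colors that they order differently. Put
$$B_{o',o}=1_{o'}A1_o,\qquad\mathbf B_{o',o}=1_{o'}\mathbf A1_o,\qquad\mathsf B_{o',o}=\mathbf B_{o',o}\otimes^{\mathrm L}_{\mathbf T^o}-.$$
These are the analogues of Webster's braiding bimodules and functors.

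**Theorem 7.1.**

1. *The functor $\mathsf B_{o',o}:\mathcal D(\mathbf T^o)\to\mathcal D(\mathbf T^{o'})$ is an equivalence. It restricts to an equivalence $\mathcal M^o\simeq\mathcal M^{o'}$.*
2. *If $\operatorname{dist}(o'',o)=\operatorname{dist}(o'',o')+\operatorname{dist}(o',o)$, then multiplication induces an isomorphism $\mathsf B_{o'',o'}\mathsf B_{o',o}\cong\mathsf B_{o'',o}$.*
3. *The functor $\mathsf B_{o',o}$ commutes with $\mathsf E_i$, $\mathsf F_i$ and $\mathsf K_i$ up to natural isomorphism.*
4. *If $o=o_1cc'o_2$ and $o'=o_1c'c\,o_2$, then $[\mathsf B_{o',o}]$ corresponds under $\Phi$ to $1\otimes\check R\otimes1$.*

**Corollary 7.2.** *Suppose that all $r$ colors of $o$ carry the same data $(I_c,\lambda_{c,i})$. Then the braid group on $r$ strands acts on $\mathcal M^o$ by autoequivalences, up to isomorphism, lifting its action on $M_c^{\otimes r}$. This action is faithful if some $\lambda_{c,i}$ is not a power of $q$.*

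*Proof.* Renaming colors identifies all the $\mathbf T^{o'}$, and the braid relations follow from part 2. If $\lambda_{c,i}$ is not a power of $q$, then it is algebraically independent from $q$. The action in weight $2\alpha_i$ is the one for generic Verma modules of $\mathfrak{sl}_2$. It contains the Lawrence–Krammer–Bigelow representation [JK], which is faithful [Bi, Kr]. ∎

We first prove parts 1 and 2 for the bimodules $B_{o',o}$, and then pass to the derived quotient. Note that multiplication gives
$$B_{o',o}\otimes^{\mathrm L}_{T^o}1_oX\cong1_{o'}X\qquad\text{for }X\in\mathcal P^o.\tag{7.1}$$

### 7.1. Sliding a colored strand

Let $o=o_1cc'o_2$ and $o'=o_1c'c\,o_2$. For words $\mathbf i,\mathbf k$ of orders $o_1,o_2$ and a black word $\mathbf j$, put
$$V=P_{\mathbf i}\circ\mathbf P_{c\mathbf j}\circ P_{c'}\circ P_{\mathbf k}\in\mathcal P^o,\qquad V'=\langle c',\mathbf j\rangle\,P_{\mathbf i}\circ P_{c'}\circ\mathbf P_{c\mathbf j}\circ P_{\mathbf k}\in\mathcal P^{o'}.$$

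**Lemma 7.3.** *The objects $V$ generate $\mathcal P^o$, and the objects $V'$ generate $\mathcal P^{o'}$, as thick subcategories.*

*Proof.* We use Lemma 4.2 and induction on the number of letters between $c$ and $c'$. The term of $V$ in homological degree $0$ is $P_{\mathbf ic\mathbf jc'\mathbf k}$. The top term of $V'$ is a shift of $P_{\mathbf ic'\overline{\mathbf j}c\mathbf k}$, where $\overline{\mathbf j}$ is $\mathbf j$ reversed. In both complexes, all other terms have fewer letters between the two colors. ∎

**Lemma 7.4.** *There is a map $\rho:V'\to V$ of complexes of $A$-modules such that $1_{o''}\rho$ is a quasi-isomorphism for every order $o''$ in which $c'$ precedes $c$.*

*Proof.* Put $X=\mathbf P_{c\mathbf j}$, and let $\beta$ and $m$ be the content and length of $c\mathbf j$. The diagram $\sigma=\tau_1\cdots\tau_m$ carries a strand labeled $c'$ from the right of these $m$ strands to their left. No other strand has the label $c'$, so the correction terms in (3.1) vanish when a dot or a crossing passes this strand. Hence
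$$\sigma(y\otimes1_{c'})=(1_{c'}\otimes y)\sigma\qquad(y\in A(\beta)).$$
Therefore $u\mapsto\sigma\otimes u$, for $u\in X$, induces a map
$$\rho_0:\langle c',\mathbf j\rangle\,P_{c'}\circ X\to X\circ P_{c'}.$$

Let $\mathbf l$ be a word in which $c'$ precedes $c$, and let $\mathbf l'$ be obtained from it by deleting $c'$. By (3.3), the source and target of $1_{\mathbf l}\rho_0$ are both shifts of $1_{\mathbf l'}X$. If $\mathbf l$ begins with $c'$, then $1_{\mathbf l}\rho_0$ is the identity of this complex. Otherwise $\mathbf l'$ is violating and the complex is acyclic. In both cases $1_{\mathbf l}\operatorname{Cone}(\rho_0)$ is acyclic.

Put $\rho=1\circ\rho_0\circ1$. Shuffles preserve the order of the letters within each block, so (3.3) shows that $1_{o''}\operatorname{Cone}(\rho)$ is acyclic. ∎

Together with (7.1), this gives
$$B_{o',o}\otimes^{\mathrm L}_{T^o}1_oV\cong1_{o'}V'.\tag{7.2}$$

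**Proposition 7.5.** *Let $o,o',o''$ be any orders on the same colors with $\operatorname{dist}(o'',o)=\operatorname{dist}(o'',o')+\operatorname{dist}(o',o)$. Then multiplication is a quasi-isomorphism*
$$B_{o'',o'}\otimes^{\mathrm L}_{T^{o'}}B_{o',o}\to B_{o'',o}.$$

*Proof.* By induction and associativity, we may assume that $o$ and $o'$ are adjacent, as above. Then $c'$ precedes $c$ in $o''$. For any complex $X$ of $A$-modules, consider the multiplication map
$$\mu_X:B_{o'',o'}\otimes^{\mathrm L}_{T^{o'}}1_{o'}X\to1_{o''}X.$$
It is an isomorphism for $X=V'$ by (7.1). Both $1_{o'}\rho$ and $1_{o''}\rho$ are quasi-isomorphisms, so it is one for $X=V$. By Lemma 7.3, it is one for every $X\in\mathcal P^o$. Take $X=A(\beta)1_o$. ∎

### 7.2. The half twist

Keep the notation $D$ and $f$ of §3.3. Juxtaposing the blocks in reverse order gives a second map $D\to A$, sending $1$ to an idempotent $f^*$. It makes $f^*A$ a free left $D$-module.

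Lauda and Vazirani [LV, §2.3] showed that induction for KLR algebras agrees with coinduction in the reverse order. We include a proof, since some of our polynomials $Q$ vanish.

**Lemma 7.6.** *Up to a grading shift, $Af\cong\operatorname{Hom}_D(f^*A,D)$ as $(A,D)$-bimodules.*

*Proof.* Let $S$ and $S^*$ be the Young subgroups of the two block decompositions. Let $g$ be the longest shuffle, which reverses the order of the blocks, so that $gS=S^*g$. Let $t:Af\to D$ be the right $D$-linear map taking the coefficient of $\tau_gf$. Lemma 3.2 and Theorem 3.3 imply:

$(*)$ The map $t$ kills every diagram of length at most $\ell(g)$ whose permutation is not $g$.

We claim that $t$ is also left $D$-linear. Let $y\in D$ be an idempotent, a dot or a crossing. If $u\ne g$ is a shuffle, then $y\tau_uf$ has length at most $\ell(g)$. Its permutation lies in $S^*u$, which does not contain $g$, so $t(y\tau_uf)=0$. For $u=g$, Lemma 3.2(a) and (c) give $y\tau_gf-\tau_gfy\in\mathbf A^{\le\ell(g)-1}$, so $t(y\tau_gf)=y$. This proves the claim.

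Hence $a\mapsto(a'\mapsto t(a'a))$ is a map of bimodules $Af\to\operatorname{Hom}_D(f^*A,D)$. As $u$ runs over the shuffles, the elements $gu^{-1}$ are the minimal representatives of the cosets in $S^*\backslash S_m$, and $\ell(gu^{-1})=\ell(g)-\ell(u)$. So the $f^*\tau_{gu^{-1}}$ form a $D$-basis of $f^*A$. By $(*)$ and Lemma 3.2(c),
$$t(f^*\tau_{gu^{-1}}\tau_vf)=\delta_{uv}\qquad\text{whenever }\ell(v)\le\ell(u).$$
The map therefore has a unitriangular matrix over $D$. ∎

**Proposition 7.7.** *The functor $B_{o',o}\otimes^{\mathrm L}_{T^o}-:\mathcal D(T^o)\to\mathcal D(T^{o'})$ is an equivalence for all orders $o,o'$ on the same colors.*

*Proof.* Suppose first that $o$ and $o'$ are adjacent. By (7.2) and Lemma 7.3, the functor sends $\operatorname{Perf}(T^o)$ to a generating subcategory of $\operatorname{Perf}(T^{o'})$. By Proposition 7.5, the same holds for all $o$ and $o'$.

Next, let $\bar o$ be the reverse of $o$. Cut a word $\mathbf i$ of order $o$ into blocks, each containing exactly one color. Then $f^*=f^*1_{\bar o}$, and the reversed map $D\to A$ lands in $T^{\bar o}$. By Lemma 7.6, up to a shift,
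$$P_{\mathbf i}\cong\operatorname{Hom}_D(f^*A,D1_{\mathbf i}),\qquad1_{\bar o}P_{\mathbf i}\cong\operatorname{Hom}_D(f^*T^{\bar o},D1_{\mathbf i}).$$
Both $f^*A$ and its summand $f^*T^{\bar o}$ are projective over $D$. Hence, for any $X\in\mathcal D(A)$, the second map and the composite in
$$\operatorname{RHom}_A(X,P_{\mathbf i})\to\operatorname{RHom}_{T^{\bar o}}(1_{\bar o}X,1_{\bar o}P_{\mathbf i})\to\operatorname{RHom}_D(f^*X,D1_{\mathbf i})$$
are adjunction isomorphisms. So the first map is an isomorphism.

By (7.1), $B_{\bar o,o}\otimes^{\mathrm L}-$ is fully faithful on perfect complexes. It preserves coproducts and sends compact generators to compact generators, so it is an equivalence.

Finally, Proposition 7.5 gives
$$B_{\bar o,o'}\otimes^{\mathrm L}B_{o',o}\cong B_{\bar o,o},\qquad B_{o',o}\otimes^{\mathrm L}B_{o,\overline{o'}}\cong B_{o',\overline{o'}}.$$
Thus $B_{o',o}\otimes^{\mathrm L}-$ has both a left and a right quasi-inverse. ∎

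### 7.3. Proof of Theorem 7.1

By Lemma 4.2 and its mirror, multiplication gives isomorphisms
$$B_{o',o}\otimes_{T^o}\mathbf T^o\cong\mathbf B_{o',o}\cong\mathbf T^{o'}\otimes_{T^{o'}}B_{o',o},\tag{7.3}$$
and both tensor products agree with the derived ones. Write $B=B_{o',o}\otimes^{\mathrm L}-$, and let $\operatorname{Res}$ be the restriction of Theorem 4.1. Then
$$\operatorname{Res}\circ\,\mathsf B_{o',o}\cong B\circ\operatorname{Res},\qquad\mathsf B_{o',o}\circ\mathsf L\cong\mathsf L\circ B.\tag{7.4}$$

*Part 1.* The functor $B$ is an equivalence by Proposition 7.7. By Theorem 4.1, $\operatorname{Res}$ is fully faithful and $\mathsf L$ is essentially surjective. So (7.4) shows that $\mathsf B_{o',o}$ is fully faithful and essentially surjective. Equivalences preserve compact objects, which gives the claim for $\mathcal M^o$.

*Part 2.* By (7.3) and Proposition 7.5, multiplication induces
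$$\mathbf B_{o'',o'}\otimes^{\mathrm L}_{\mathbf T^{o'}}\mathbf B_{o',o}\cong B_{o'',o'}\otimes^{\mathrm L}_{T^{o'}}B_{o',o}\otimes^{\mathrm L}_{T^o}\mathbf T^o\cong\mathbf B_{o'',o}.$$

*Part 3.* Multiply the decomposition of Lemma 5.3 on the left by $1_o$, and also by $1_{o'}$. Comparing the two results shows that multiplication is an isomorphism
$$\mathbf B_{o',o}(\nu)\otimes_{\mathbf T^o(\nu)}1_{*i}\mathbf T^o(\nu+\alpha_i)\xrightarrow{\ \sim\ }1_{*i}\mathbf B_{o',o}(\nu+\alpha_i).$$
Since $\kappa_i(\nu)$ does not depend on the order, this gives the claim for $\mathsf E_i$. The mirror isomorphism gives it for $\mathsf F_i$, and it is clear for $\mathsf K_i$.

*Part 4.* By (7.4), $[\mathsf B_{o',o}]$ is the restriction of $[B]:K_0(\mathcal P^o)\to K_0(\mathcal P^{o'})$. Extend scalars to $\mathbb F$. Let $N\subset M_c\otimes M_{c'}$ consist of the vectors $y$ such that
$$[B]\bigl([P_{\mathbf i}]\,\Phi(y)\,[P_{\mathbf k}]\bigr)=[P_{\mathbf i}]\,\Phi(\check Ry)\,[P_{\mathbf k}]$$
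for all words $\mathbf i,\mathbf k$ of orders $o_1,o_2$. It is a subspace graded by weight.

By (7.2) and (2.3), $N$ contains $M_c\otimes v_{c'}$. It is stable under the $F_i$ by (6.2), because $\check R$ commutes with $F_i$ and $K_i$, and the factors $[P_i]$ can be absorbed into $[P_{\mathbf i}]$ or $[P_{\mathbf k}]$. By §2.2, $N=M_c\otimes M_{c'}$.

Finally, $\Phi(M^{o_1})$ and $\Phi(M^{o_2})$ lie in the spans of the $[P_{\mathbf i}]$ and the $[P_{\mathbf k}]$ respectively. Hence $[\mathsf B_{o',o}]\circ\Phi=\Phi\circ(1\otimes\check R\otimes1)$. ∎
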